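\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exterior square and Asai $L$-factors]{A uniform computation of exterior square, Bump--Friedberg and Asai $L$-factors in odd characteristic}
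\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local function field of odd characteristic. We give a short proof of Jo's theorem that the $L$-factors defined by the Jacquet--Shalika, Bump--Friedberg and Flicker integrals are the expected Artin $L$-factors, for every irreducible admissible representation of a general linear group. One argument covers all three integrals. It rests on a Zariski dense globalization by Poincar\'e series, followed by a highly ramified twist, and it uses no result on distinguished representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local function field whose characteristic $p$ is odd. Let $\pi$ be an irreducible admissible representation of $GL_m(F)$ or, in the Asai case, of $GL_m(E)$ for a quadratic extension $E/F$. Write $\phi(\pi)$ for its Langlands parameter. The zeta integrals of Jacquet--Shalika \cite{JS}, Bump--Friedberg \cite{BF} and Flicker \cite{Fl88,Fl93} each attach an $L$-factor to $\pi$, namely their greatest common divisor on the Whittaker model of the standard module of $\pi$. Our purpose is to give a simple proof of the following identities (Theorem \ref{main}):
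\[
\begin{aligned}
&\bullet\ \text{(Jacquet--Shalika)} & L(s,\pi,\wedge^2)&=L(s,\wedge^2\phi(\pi));\\
&\bullet\ \text{(Bump--Friedberg)} & L(s,\pi,BF)&=L(s+1/2,\phi(\pi))\,L(2s,\wedge^2\phi(\pi));\\
&\bullet\ \text{(Flicker)} & L(s,\pi,As)&=L(s,As\,\phi(\pi)).
\end{aligned}
\]

These identities form the main theorem of Jo \cite{Jo21}. The third had been obtained in \cite[Appendix A]{AKMSS}. Jo's proof, like those in characteristic zero \cite{Ma09,Ma15,Jo20}, follows Cogdell and Piatetski-Shapiro \cite{CPS}. Poles are traced to distinguished constituents of Bernstein--Zelevinsky derivatives, and the classifications of generic representations with a Shalika, linear or Galois period reduce the problem to supercuspidal representations. For these, the exterior square factor is compared with the Langlands--Shahidi factor through a globalization with tightly controlled ramification. The Bump--Friedberg case requires in addition the equivalence of linear and Shalika periods.

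Our proof has three steps. Call an integral \emph{normalized} when it has been divided by the Artin $L$-factor.
\begin{enumerate}
\item \emph{Normalized integrals satisfy a functional equation whose factor is a monomial.} For a local component of any cuspidal automorphic representation, this follows from the global functional equations once the other bad places are neutralized by a highly ramified twist. Such components are Zariski dense in each Bernstein component, and the property is Zariski closed.
\item \emph{Normalized integrals are entire.} For tempered representations this follows from (1) and convergence, and tempered representations are Zariski dense in the families induced from discrete series.
\item \emph{For a standard module they have no common zero.} On a right half-plane this follows by induction, on deleting the first inducing representation. By (1) it then holds on a left half-plane, and the two half-planes overlap.
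\end{enumerate}
The saving comes from step (1). We ask for the factor only up to a monomial, so the globalization needs no control at the other places. It then applies to induced representations as easily as to supercuspidal ones, and no reduction to the supercuspidal case is needed. We use no exceptional poles, no distinguished representations and no Langlands--Shahidi factors, and we do not assume the local functional equations of the three integrals. Besides the standard representation theory of $GL_m$, we quote the original global integral representations, the theorems of Lafforgue and Grothendieck, and, at split places in the Asai case, the local Rankin--Selberg theory \cite{JPSS}. Lafforgue's theorem also underlies \cite{Jo21}, through \cite{HL11,HL13}.

The closest precedent for steps (1) and (2) is the work of Beuzart-Plessis \cite{BP} on Flicker's integrals in characteristic zero, adapted to the Jacquet--Shalika integrals by Raghunathan \cite{Ra}. They also derive the local functional equation from the global one on a dense set. Their globalizations come from limit multiplicity theorems, and \cite{BP} obtains non-vanishing only for nearly tempered representations. For other recent work in characteristic zero, see \cite{JLST,JLS}. Isolating a place by highly ramified twists goes back to \cite[\S 12]{JL} and \cite{De}, and Henniart \cite{He10} used it to compare Langlands--Shahidi and Artin factors. Globalization by Poincar\'e series is classical \cite{He84,GL}, and Mui\'c \cite{Mu} combined it with the Bernstein decomposition. Step (3) is the argument of Jacquet, Piatetski-Shapiro and Shalika \cite[\S 9]{JPSS}, versions of which appear in \cite{CPS,Ma09,Ma15,Jo20} and, over archimedean fields, in \cite{JY}.

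Section \ref{sec:local} puts the three integrals in a common form and proves their elementary properties. Section \ref{sec:global} carries out step (1). Section \ref{sec:equality} contains steps (2) and (3) and the main theorem.

\section{Local Zeta Integrals}
\label{sec:local}

\subsection{Integrals and Artin factors}
\label{sec:def}

Let $\cO$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the residual cardinality of $F$, and put $X=q^{-s/2}$. A \emph{monomial} is a function $cX^l$ with $c\in\C^\times$ and $l\in\mathbb{Z}$. We label the three cases (JS), (BF) and (As), and set $E=F$ in the first two. Let $G_m=GL_m(E)$ and $\nu=|\det|_E$. Let $N_m$ be the upper unitriangular subgroup, $\delta$ the modulus character of the upper triangular subgroup of $G_m$, $e_i$ the standard row vectors, and $E_{ij}$ the elementary matrices.

Fix a non-trivial character $\psi$ of $E$, trivial on $F$ in case (As), and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N_m$. A \emph{Whittaker function} is a function $W$ on $G_m$ which satisfies $W(ug)=\psi(u)W(g)$ and is fixed by an open subgroup under right translation $\varrho$. These two conditions give a constant $C\geq 1$ such that, for $b$ diagonal and $\kappa\in GL_m(\cO_E)$,
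\begin{equation}
\label{support}
W(b\kappa)\neq0\quad\Longrightarrow\quad |b_i/b_{i+1}|_E\leq C\quad(1\leq i<m).
\end{equation}

Put $n=\lfloor m/2\rfloor$. Let $J(g,g')$ be the matrix with $g$ in the odd rows and columns, $g'$ in the even rows and columns, and zeros elsewhere. For an $n\times n$ matrix $Y$ and $y\in F^n$, let
\[
\bn(Y)=I_{2n}+\sum_{i,j}Y_{ij}E_{2i-1,2j},\qquad \overline{\bn}(y)=I_{2n+1}+\sum_jy_jE_{2n+1,2j}.
\]
We embed $G_{l}$ in $G_{l+1}$ by $g\mapsto\diag(g,1)$. All our integrals have the form
\begin{equation}
\label{zeta}
Z(s,W,\Phi)=\int W(h)\,\Phi(e_mh)\,\nu(h)^{s/2}\,d\mu(h),
\end{equation}
with the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{case}&h&d\mu(h)\\ \hline
\text{(JS)},\ m=2n&\bn(Y)J(g,g)&\psi^{-1}(\Tr Y)\,dY\,dg\\
\text{(JS)},\ m=2n+1&\bn(Y)J(g,g)\overline{\bn}(y)&\psi^{-1}(\Tr Y)\,|\det g|^{-1}\,dy\,dY\,dg\\
\text{(BF)},\ m=2n&J(g,g')&|\det g/\det g'|^{a-1/2}\,dg\,dg'\\
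\text{(BF)},\ m=2n+1&J(g,g')&|\det g/\det g'|^{a}\,dg\,dg'\\
\text{(As)}&g&dg
\end{array}
\]
Here $g$ and $g'$ run over $N_l(F)\backslash GL_l(F)$ for the appropriate $l$, the matrix $Y$ is taken modulo upper triangular matrices, and $a\in\{0,1/2\}$. The rows $e_mh$ lie in an affine subspace of $E^m$, which its non-constant coordinates identify with $F^d$, where $d=n$, $m-n$, $m$ in cases (JS), (BF), (As). We take $\Phi$ in the Schwartz space $\cS(F^d)$, or equivalently the restriction of an element of $\cS(E^m)$. For $m=0$ we agree that $W$ and $\Phi$ are constants and $Z=W\Phi$.

These are the integrals of \cite{Jo21}. In case (JS) we have only translated $W$ by the shuffle permutation. The Bump--Friedberg integral in one variable is $Z(2s,W,\Phi)$ with $a=1/2$, and the value $a=0$ occurs in its functional equation.

By an \emph{induced representation} we mean a normalized parabolic induction $\pi=\Delta_1\times\dots\times\Delta_r$ of irreducible essentially square integrable representations, in any order. It has a unique Whittaker functional up to scalars \cite{Ro}, and hence a space $\cW(\pi,\psi)$ of Whittaker functions. Let $\cJ(\pi)$ be the $\C$-span of the corresponding integrals. This space does not depend on $\psi$. Indeed any other choice is $\psi(c\,\cdot)$ with $c\in F^\times$, and conjugation by $\diag(c^{m-1},\dots,c,1)$ matches the two Whittaker models and, up to positive constants and a rescaling of the variables of $\Phi$, the two families of integrals.

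Put $\phi(\pi)=\bigoplus\phi(\Delta_i)$, using the local Langlands correspondence \cite{LRS}, and define
\[
\Lambda(s,\pi)=
\begin{cases}
L(s,\wedge^2\phi(\pi))&\text{(JS)},\\
L(s/2+a,\phi(\pi))\,L(s,\wedge^2\phi(\pi))&\text{(BF)},\\
L(s,As\,\phi(\pi))&\text{(As)},
\end{cases}
\]
where $As$ is tensor induction from $E$ to $F$. Let $Z^*$ and $\Lambda^*$ denote $Z$ and $\Lambda$ with $(\psi,a)$ replaced by $(\psi^{-1},1/2-a)$. Whatever we prove for $Z$ and $\Lambda$ therefore applies to them.

Let $\pi^\iota(g)=\pi({}^tg^{-1})$, so that $\pi^\iota\simeq\wt\Delta_r\times\dots\times\wt\Delta_1$. With $w_m$ the long Weyl element, $\wt W(g)=W(w_m{}^tg^{-1})$ defines a bijection of $\cW(\pi,\psi)$ onto $\cW(\pi^\iota,\psi^{-1})$. Let $\hat\Phi$ be the self-dual Fourier transform on $F^d$ for a non-trivial character $\psi_F$ of $F$, where $\psi_F=\psi^{-1}$ if $E=F$. Let $\tau$ be the matrix of the permutation $(1\,2)(3\,4)\cdots(2n-1\ 2n)$ in case (JS), and $\tau=I_m$ otherwise. The \emph{normalized integrals} are
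\[
A(s,W,\Phi)=\frac{Z(s,W,\Phi)}{\Lambda(s,\pi)},\qquad
\wt A(s,W,\Phi)=\frac{Z^*(1-s,\varrho(\tau)\wt W,\hat\Phi)}{\Lambda^*(1-s,\pi^\iota)}.
\]

\subsection{Deformations and twists}

Let $\cI=\{2,4,\dots,2n\}$ in case (JS), and $\cI=\{1,\dots,m\}$ otherwise. Put $t_i(c)=\diag(cI_i,I_{m-i})$. For $x\in(F^\times)^{\cI}$ let
\[
t(x)=\prod_{i\in\cI}t_i(x_i),\qquad \alpha_s(x)=\delta(t(x))^{-1/2}\,\nu(t(x))^{s/2}\,\eta(x),
\]
where $\eta(x)=\prod_{i\text{ odd}}|x_i|^a$ in case (BF) and $\eta=1$ otherwise. If $m\notin\cI$ we set $x_m=1$.

\begin{lemma}
\label{torus}
For any Whittaker function $W$ and any $\Phi$, the integral $Z(s,W,\Phi)$ is a finite sum of integrals
\begin{equation}
\label{torusint}
\int_{(F^\times)^{\cI}}W'(t(x))\,f(x_m)\,\alpha_s(x)\,d^\times x,
\end{equation}
with $W'$ a right translate of $W$ and $f\in\cS(F)$.
\end{lemma}

The proof, together with \eqref{support}, shows that the integrand of \eqref{zeta} has compact support on each level set of $\nu(h)$ and vanishes when $\nu(h)$ is large. Thus $Z(s,W,\Phi)$ always makes sense as a formal Laurent series in $X$, and the identities of this section may be read in that sense.

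\begin{proof}
Apply the Iwasawa decomposition to $g$ and $g'$. In case (JS), also take $Y$ strictly lower triangular and move the diagonal part of $J(g,g)$ to the left of $\bn(Y)$. In each case the Jacobians and the weight in \eqref{zeta} combine to $\alpha_s(x)$. The remaining variables range over compact sets, except possibly $Y$. By smoothness it is enough to show that, for a fixed Whittaker function $W'$, the condition $W'(t(x)\bn(Y))\neq0$ bounds $Y$ independently of $x$.

We argue as in \cite{JS}. Write $\bn(Y)=ub\kappa$ with $u\in N_{2n}$, $b$ diagonal and $\kappa\in GL_{2n}(\cO)$. Then $|b_l\cdots b_{2n}|$ is the largest absolute value of a maximal minor of the rows $l,\dots,2n$ of $\bn(Y)$. Row $2i$ is $e_{2i}$, so $|b_{2i}|\leq1$. The entries $2i-1$ and $2i$ of $t(x)$ are equal, so \eqref{support} gives $|b_{2i-1}|\leq C$. For $j<i$, the minor with rows $2i-1,\dots,2n$ and columns $2j,2i,2i+1,\dots,2n$ equals $Y_{ij}$. Hence $|Y_{ij}|\leq C^n$.
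\end{proof}

Let $\pi=\Delta_1\times\dots\times\Delta_r$. For $z=(q^{-s_1},\dots,q^{-s_r})$ in $\cD=(\C^\times)^r$, put
\[
\pi_z=\Delta_1\nu^{s_1}\times\dots\times\Delta_r\nu^{s_r}.
\]
These are the specializations of a smooth representation $\cV$ over $R=\C[z_1^{\pm1},\dots,z_r^{\pm1}]$. Restriction of functions to $GL_m(\cO_E)$ shows that $\cV^U$ is free of finite rank for each principal congruence subgroup $U$. The Jacquet integral is an $R$-linear Whittaker functional $\cV\to R$ whose specializations are all non-zero (\cite[\S 2]{CS}, \cite[\S 3.1]{CPS}). So each $\xi\in\cV$ has an $R$-valued Whittaker function $W_\xi$, and the specializations of these at $z$ fill out $\cW(\pi_z,\psi)$.

On the Galois side, with $\phi_i=\phi(\Delta_i)$, we have
\begin{equation}
\label{artin}
\Lambda(s,\pi_z)=\prod_{i\leq j}L(s+s_i+s_j,\theta_{ij})\cdot\Big[\prod_iL(s/2+a+s_i,\phi_i)\Big],
\end{equation}
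where the bracket occurs only in case (BF). If $E=F$, then $\theta_{ii}=\wedge^2\phi_i$ and $\theta_{ij}=\phi_i\otimes\phi_j$ for $i<j$. In case (As), $\theta_{ii}=As\,\phi_i$, and $\theta_{ij}$ is induced from the tensor product of $\phi_i$ with the Galois conjugate of $\phi_j$. In particular $\Lambda(s,\pi_z)^{-1}\in1+XR[X]$.

\begin{proposition}
\label{rational}
\leavevmode
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item For $\xi\in\cV$ and any $\Phi$, we have $Z(s,W_\xi,\Phi)=B/D$ with $B\in R[X^{\pm1}]$ and $D\in1+XR[X]$. At each $z$ the integral converges absolutely for $\re(s)$ large.
\item If all $\Delta_i$ are unitary, the elements of $\cJ(\pi)$ are holomorphic for $\re(s)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat \eqref{torusint} with $W'=W_\xi$. We may assume that $f$ is either the characteristic function of $\cO$, in which case we put $\cI'=\cI$, or compactly supported in $F^\times$, in which case we put $\cI'=\cI\setminus\{m\}$.

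Choose a principal congruence subgroup $U$ fixing $\xi$, with $\psi$ trivial on $U^+=U\cap N_m$. Let $T_i$ be the endomorphism of $\cV^U$ which applies $t_i(\varpi)$ and then averages over $U$. By the Iwahori decomposition it is enough to average over $U^+$, and $T_i^l$ is the analogous operator for $t_i(\varpi^l)$. Let $\mathcal{C}$ be the set of $x$ for which $\psi$ is trivial on $t(x)U^+t(x)^{-1}$. It is defined by upper bounds on the $|x_i|$ with $i<m$. For $\xi'\in\cV^U$ we have $W_{\xi'}(t(x))=0$ if $x\notin\mathcal{C}$, and
\begin{equation}
\label{shift}
W_{\xi'}(t(x)t_i(\varpi))=W_{T_i\xi'}(t(x))\qquad(x\in\mathcal{C}).
\end{equation}
The domain of integration may thus be taken to be the disjoint union of the translates of a compact set $\Omega\subset\mathcal{C}$ by the elements $(\varpi^{l_i})_{i\in\cI'}$ with $l_i\geq0$. Summing the geometric series, we find that \eqref{torusint} equals
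\[
\int_\Omega W_{\xi(X)}(t(x))f(x_m)\alpha_s(x)\,d^\times x,\qquad
\xi(X)=\prod_{i\in\cI'}\big(1-c_iX^{i[E:F]}T_i\big)^{-1}\xi,
\]
where $0<c_i\leq\delta(t_i(\varpi))^{-1/2}$ because $a\geq0$. The last integral is a finite sum, so we can take $D=\prod_i\det(1-c_iX^{i[E:F]}T_i)$. Absolute convergence holds because, by \eqref{shift}, $W_\xi$ grows at most exponentially in the $l_i$.

In (ii), $\pi$ is tempered. Its matrix coefficients at $t_i(\varpi^l)$ are bounded by $\delta(t_i(\varpi))^{l/2}$ times a polynomial in $l$ \cite[Lemme II.1.1, \S III.2]{Wa}. Hence the eigenvalues of $T_i$ on $\pi^U$ have absolute value at most $\delta(t_i(\varpi))^{1/2}$, and the specialization of $D$ has no zero with $|X|<1$.
\end{proof}

\begin{proposition}
\label{twist}
Let $\pi$ be irreducible and generic, and let $\chi$ be a character of $E^\times$ whose restriction to $\cO^\times$ has sufficiently large order. Then $\cJ(\pi\otimes\chi)\subset\C[X^{\pm1}]$ and $\Lambda(s,\pi\otimes\chi)=1$.
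\end{proposition}

\begin{proof}
The twist multiplies $\phi(\pi)$, $\wedge^2\phi(\pi)$ and $As\,\phi(\pi)$ by $\chi$, $\chi^2$ and $\chi|_{F^\times}$. Inertia acts on the untwisted representations through a fixed finite group, so the twisted ones have no inertia invariants. This gives the second assertion.

For $1\leq i\leq m$, the Jacquet module of $\pi$ for the partition $(i,m-i)$ is finitely generated, and $t_i(F^\times)$ is central in the Levi subgroup. So there is an open subgroup $O\subset\cO^\times$ such that $t_i(O)$ acts trivially on this module for every $i$. If the order of $\chi|_{\cO^\times}$ exceeds $m[\cO^\times:O]$, there are $y_i\in O$ with $\chi(y_i)^i\neq1$. Then $t_i(y_i)$ acts by $\chi(y_i)^i$ on the corresponding Jacquet module of $\pi\otimes\chi$.

Let $W'\in\cW(\pi\otimes\chi,\psi)$. The function $\varrho(t_i(y_i))W'-\chi(y_i)^iW'$ is zero if $i=m$. If $i<m$, it is a finite sum of functions $\varrho(u)W''-W''$ with $u$ in the unipotent radical of type $(i,m-i)$. Such a function takes the value $(\psi(x_iu_{i,i+1})-1)W''(t(x))$ at $t(x)$. Also $f$ is constant near $0$. Hence there is $\epsilon>0$ such that, whenever $|x_i|<\epsilon$, the substitution $x_i\mapsto y_ix_i$ multiplies the integrand of \eqref{torusint} by $\chi(y_i)^i\neq1$. A coset of $(\cO^\times)^{\cI}$ on which some $|x_i|<\epsilon$ therefore contributes zero. The $|x_i|$ are bounded above on the support, so only finitely many cosets contribute.
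\end{proof}

\subsection{Descent to smaller groups}

For a Whittaker function $W$ on $G_m$, define one on $G_{m-1}$ by $W^-(g)=\nu(g)^{-1/2}W(\diag(g,1))$.

\begin{lemma}
\label{descent}
Suppose that $W^-(g)=W'(g)\Phi(e_{m-1}g)$, with $W'$ a Whittaker function on $G_{m-1}$ and $\Phi\in\cS(E^{m-1})$. Then $Z(s,W',\Phi)=Z(s,W,\Phi_0)$ for some $\Phi_0$.
\end{lemma}

\begin{proof}
Let $\Phi_0$ be the characteristic function of a small ball around $e_m$. It suffices to show that $Z(s,W,\Phi_0)$ is a positive multiple of
\begin{equation}
\label{lower}
\int W(\diag(h,1))\,\nu(h)^{(s-1)/2}\,d\mu(h),
\end{equation}
where $h$ and $\mu$ are the data for $G_{m-1}$.

In case (JS) with $m$ odd, $\Phi_0$ confines $\overline{\bn}(y)$ to the stabilizer of $W$, and $|\det g|^{-1}=\nu(h)^{-1/2}$. This gives \eqref{lower}.

In the other cases we use the following formula. If $U$ is a principal congruence subgroup of $GL_l(F)$ and $\varphi$ is a function on $N_l(F)\backslash GL_l(F)/U$, then
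\[
\int_{N_l(F)\backslash GL_l(F)}\varphi(g)\mathbf{1}_{e_lU}(e_lg)\,dg
=c\int_{N_{l-1}(F)\backslash GL_{l-1}(F)}\varphi(\diag(g_1,1))\,|\det g_1|^{-1}dg_1
\]
with $c>0$ independent of $\varphi$. In case (As) this is \eqref{lower}. In case (BF) apply it to $g'$ if $m$ is even, and to $g$ if $m$ is odd. The factor $|\det g_1|^{-1}$ turns the weight for $m$ into $\nu(h)^{-1/2}$ times the weight for $m-1$.

In case (JS) with $m=2n$, apply it to $g$, and take $Y$ strictly lower triangular with upper left block $Y_1$ and last row $(y,0)$. For $g=\diag(g_1,1)$ we have
\[
\bn(Y)J(g,g)=\bn(Y_1)J(g_1,g_1)\overline{\bn}(yg_1)\in G_{2n-1}.
\]
After the substitution $y\mapsto yg_1^{-1}$ the weight is $|\det g_1|^{-2}=\nu(h)^{-1/2}|\det g_1|^{-1}$, as required.
\end{proof}

\begin{proposition}
\label{heredity}
Let $\pi=\Delta_1\times\dots\times\Delta_r$ and $\pi'=\Delta_2\times\dots\times\Delta_r$. Then $\cJ(\pi')\subset\cJ(\pi)$, where $\cJ(\pi')=\C$ if $r=1$. In particular $1\in\cJ(\pi)$.
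\end{proposition}

\begin{proof}
Put $V_m=\cW(\pi,\psi)$ and $V_l=\{W^-:W\in V_{l+1}\}$. The space $V_l$ is stable under $G_l$. Let $\cJ(V_l)$ be the span of its integrals. For $W\in V_{l+1}$, right translation by $\left(\begin{smallmatrix}I_l&x\\&1\end{smallmatrix}\right)$ multiplies $W^-(g)$ by $\psi(e_lgx)$. Integrating against Schwartz functions of $x$, we see that for $l<m$ the space $V_l$ is stable under multiplication by $\Phi(e_lg)$, for every $\Phi\in\cS(E^l)$. Lemma \ref{descent} now gives
\[
\C=\cJ(V_0)\subset\cJ(V_1)\subset\dots\subset\cJ(V_m)=\cJ(\pi).
\]
This settles the case $r=1$.

Let $r>1$ and let $\pi'$ be a representation of $G_l$. We recall the computation of \cite[(9.1)]{JPSS}. Put
\[
w=\begin{pmatrix}&I_{m-l}\\I_l&\end{pmatrix},\qquad u(x)=\begin{pmatrix}I_l&x\\&I_{m-l}\end{pmatrix}.
\]
Let $\lambda_1$ and $\lambda'$ be Whittaker functionals on $\Delta_1$ and $\pi'$. Take $\xi_1\in\Delta_1$ with $\lambda_1(\xi_1)=1$, any $\xi'\in\pi'$, and any Schwartz function $\varphi$ of $x$. Let $\xi\in\Delta_1\times\pi'$ be the function supported on the open cell with $\xi(wu(x))=\varphi(x)\,\xi_1\otimes\xi'$. On functions supported on that cell, the Whittaker functional is $\int(\lambda_1\otimes\lambda')(\xi(wu(x)))\psi^{-1}(x_{l,1})\,dx$ \cite{Ro}. The substitution $x\mapsto gx$ gives
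\[
W_\xi(\diag(g,I_{m-l}))=\nu(g)^{(m-l)/2}\,W_{\xi'}(g)\int\varphi(x)\psi^{-1}(e_lgx\,{}^te_1)\,dx.
\]
Thus $V_l$ contains $W_{\xi'}(g)\Phi(e_lg)$ for all $\xi'$ and all $\Phi\in\cS(E^l)$. By Lemma \ref{descent}, $\cJ(\pi')\subset\cJ(V_{l+1})$.
\end{proof}

\section{The Global Argument}
\label{sec:global}

\subsection{Two global functional equations}

Choose a global function field $k$ with a place $v_0$ such that $k_{v_0}=F$. Let $K=k$ if $E=F$. Otherwise let $K/k$ be a quadratic extension with $K\otimes_kF=E$. Write $K_v=K\otimes_kk_v$. Since $\cJ(\pi)$ does not depend on $\psi$, we may take $\psi$ to be the component at $v_0$ of a character of $\A_K/K$, trivial on $\A_k$ in case (As). Likewise we take $\psi_F$ to come from a character of $\A_k/k$.

Section \ref{sec:local} applies at each place $v$ for which $K_v$ is a field. At a split place in case (As), a generic representation of $GL_m(K_v)$ is a pair $\pi_1\otimes\pi_2$. There $Z$ is the Rankin--Selberg integral for $GL_m\times GL_m$, and $\Lambda=L(s,\phi(\pi_1)\otimes\phi(\pi_2))$. By \cite[Theorem 2.7]{JPSS}, and because the local Langlands correspondence preserves $L$-factors of pairs, the functions $A$ span $\C[q_v^{\pm s}]$ at such a place, and so do the functions $\wt A$.

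Let $m\geq2$ and let $\Pi=\bigotimes'_v\Pi_v$ be a unitary cuspidal automorphic representation of $GL_m(\A_K)$. Put
\[
\Lambda(s,\Pi)=\prod_v\Lambda(s,\Pi_v),\qquad \Lambda^*(s,\wt\Pi)=\prod_v\Lambda^*(s,\wt\Pi_v),
\]
with products over all places of $k$. A superscript $S$ omits the places in $S$. We quote two theorems.

\begin{theorem}[Jacquet--Shalika, Bump--Friedberg, Flicker]
\label{global-zeta}
Let $S$ be a finite set of places outside which $K/k$, $\Pi$ and the additive characters are unramified. The partial $L$-functions below continue meromorphically, and for all local data $(W_v,\Phi_v)_{v\in S}$,
\[
\Lambda^S(s,\Pi)\prod_{v\in S}Z(s,W_v,\Phi_v)=\Lambda^{*,S}(1-s,\wt\Pi)\prod_{v\in S}Z^*(1-s,\varrho(\tau)\wt W_v,\hat\Phi_v).
\]
\end{theorem}

For (JS) see \cite[\S\S 5--7, 9]{JS}, and \cite[\S 3]{CM} for the form of the equation when $m$ is odd. For (BF) see \cite{BF}, and \cite{Ma15b} for the restriction to one variable. For (As) see \cite{Fl88,Ka} and \cite[Appendix A]{AKMSS}. The two sides are the two Euler expansions of one global integral. Some of these sources are written for number fields, but the proofs use only Poisson summation, the Fourier expansion of cusp forms and the formula for spherical Whittaker functions, and are the same over $k$. The theorem involves no $L$-factor at a ramified place.

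\begin{theorem}[Lafforgue, Grothendieck]
\label{global-artin}
The functions $\Lambda(s,\Pi)$ and $\Lambda^*(s,\wt\Pi)$ continue meromorphically, and $\Lambda(s,\Pi)=\varepsilon(s,\Pi)\Lambda^*(1-s,\wt\Pi)$ with $\varepsilon(s,\Pi)$ entire and nowhere zero.
\end{theorem}

In more detail, a twist by an imaginary power of $|\det|$ only shifts $s$, so we may assume that the central character has finite order. Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\simeq\C$. By \cite[Th\'eor\`eme VI.9, Corollaire VII.5]{La} there is an $\ell$-adic Galois representation $\Sigma$ of $K$ whose Frobenius semisimple Weil--Deligne representation at every place is the parameter of $\Pi$ there. Grothendieck's functional equation \cite[\S\S 9--10]{De} is then applied to $\Sigma$, to $\wedge^2\Sigma$, or to the tensor induction of $\Sigma$ to $k$.

\subsection{Components of cuspidal representations}

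We say that an induced representation $\pi$ of $G_m$ \emph{satisfies} (FE) if there is a monomial $\varepsilon$ such that
\[
\wt A(s,W,\Phi)=\varepsilon\,A(s,W,\Phi)\qquad\text{for all $W\in\cW(\pi,\psi)$ and all $\Phi$.}
\]

\begin{proposition}
\label{component}
For every $\Pi$ as above, $\Pi_{v_0}$ satisfies \textup{(FE)}.
\end{proposition}

\begin{proof}
Take $S\ni v_0$ as in Theorem \ref{global-zeta}, and let $S'$ be the set of $v\in S\setminus\{v_0\}$ for which $K_v$ is a field. For $v\in S'$ choose a character of $\cO_{K_v}^\times$ of $p$-power order, whose restriction to $\cO_{k_v}^\times$ has order large enough for Proposition \ref{twist} to apply to both $\Pi_v$ and $\wt\Pi_v$. This is possible because the principal units of $K_v$ form a pro-$p$ direct factor of $\cO_{K_v}^\times$, in which $1+\varpi_v$ has infinite order.

Together with the trivial character at all other places, this defines a character of the unit ideles of $K$. It is trivial on their intersection with $K^\times$, a finite group of order prime to $p$. So it extends to a unitary character $\chi$ of $\A_K^\times/K^\times$. After multiplying by an imaginary power of the norm, we may assume $\chi_{v_0}=1$. Replace $\Pi$ by $\Pi\otimes\chi$. This changes neither $\Pi_{v_0}$ nor the validity of the choice of $S$. By Propositions \ref{twist} and \ref{heredity}, and by the discussion of split places, we now have:
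\begin{itemize}
\item[$(*)$] for $v\in S\setminus\{v_0\}$, all $A_v$ and $\wt A_v$ are entire, and the constant $1$ lies both in the span of the $A_v$ and in the span of the $\wt A_v$.
\end{itemize}

Theorems \ref{global-zeta} and \ref{global-artin} give
\[
\prod_{v\in S}\wt A_v(s,W_v,\Phi_v)=\varepsilon(s,\Pi)\prod_{v\in S}A_v(s,W_v,\Phi_v).
\]
No factor vanishes for all data, by $(*)$ and Proposition \ref{heredity}. Varying the data at one place at a time, we obtain non-zero meromorphic functions $\varepsilon_v$, independent of the data, with $\wt A_v=\varepsilon_vA_v$ and $\prod_{v\in S}\varepsilon_v=\varepsilon(s,\Pi)$. By $(*)$, both $\varepsilon_v$ and $\varepsilon_v^{-1}$ are entire for $v\neq v_0$. Hence $\varepsilon_{v_0}$ has no zeros or poles. It is a rational function of $X$, so it is a monomial.
\end{proof}

\begin{proposition}
\label{dense}
Let $m\geq 2$ and let $\pi=\rho_1\times\dots\times\rho_r$ with all $\rho_i$ supercuspidal. The set of $z\in\cD$ such that $\pi_z\simeq\Pi_{v_0}$ for some unitary cuspidal $\Pi$ is Zariski dense.
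\end{proposition}

\begin{proof}
Let $\cD_0$ be a proper closed subset of $\cD$. We look for such a $z$ outside $\cD_0$. Enlarging $\cD_0$, we may assume that $\pi_z$ is irreducible for $z\notin\cD_0$ \cite[Theorem 4.2]{BZ}. The supercuspidal support of $\pi_z$ defines a finite morphism of $\cD$ onto a component of the Bernstein variety, so the image of $\cD_0$ is a proper closed subset of that component. The Bernstein centre is the ring of regular functions on the Bernstein variety \cite{Be}. It therefore contains an element $\mathfrak{z}\neq0$ which vanishes on the image of $\cD_0$ and on all other components. Any irreducible representation not killed by $\mathfrak{z}$ is isomorphic to $\pi_z$ for some $z\notin\cD_0$. So it is enough to find $\Pi$ with $\mathfrak{z}\Pi_{v_0}\neq0$.

Let $G_m$ act on $C_c^\infty(G_m)$ by right translation. Every irreducible representation is a quotient of this space, so there is $f_0$ with $\mathfrak{z}f_0\neq0$. After a translation, $(\mathfrak{z}f_0)(1)\neq0$. At a second place of $K$, let $f_1$ be a supercuspidal matrix coefficient with $f_1(1)\neq0$, multiplied by the characteristic function of $|\det|=1$. It has compact support, and its two-sided translates integrate to zero over the unipotent radicals of proper parabolic subgroups. Let $f_2$ be the characteristic function of a compact open subgroup of the adelic group away from these two places. Since $GL_m(K)$ is discrete, we can take this subgroup so small that the support of $\mathfrak{z}f_0\otimes f_1\otimes f_2$ meets $GL_m(K)$ only in $1$.

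The Poincar\'e series
\[
P(f)(g)=\sum_{\gamma\in GL_m(K)}(f\otimes f_1\otimes f_2)(\gamma g)
\]
defines a $G_m$-equivariant map from $C_c^\infty(G_m)$ to the smooth, compactly supported, cuspidal functions on $GL_m(K)\backslash GL_m(\A_K)$, and $P(\mathfrak{z}f_0)(1)\neq0$. By Fourier inversion on $\A_K^\times/K^\times$, the integral of $P(\mathfrak{z}f_0)$ over the centre against some unitary character is non-zero. The cusp forms with a given unitary central character form a direct sum of irreducible representations. Projecting to a suitable summand $\Pi$, we get a $G_m$-map $C_c^\infty(G_m)\to\Pi$ which does not kill $\mathfrak{z}f_0$. This map commutes with $\mathfrak{z}$, so $\mathfrak{z}\Pi_{v_0}\neq0$.
\end{proof}

\subsection{The local functional equation}

\begin{theorem}
\label{FE}
Every induced representation of $G_m$ satisfies \textup{(FE)}.
\end{theorem}

\begin{proof}
For $m=1$ this is trivial in case (JS), and is Tate's local functional equation otherwise. Let $m\geq2$, and suppose first that $\pi$ is induced from supercuspidal representations.

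Let $\mathcal{R}$ be the ring of fractions $B/D$ with $B,D\in R[X^{\pm1}]$ and with $D$ specializing to a non-zero Laurent polynomial at every $z$. An element of $\mathcal{R}$ specializes to an element of $\C(X)$ at every $z$, and it is zero if it vanishes for a Zariski dense set of $z$. Take two pairs $(\xi_i,\Phi_i)$ with $\xi_i\in\cV$. By Proposition \ref{rational}, applied to the families $\pi_z$ and $\pi_z^\iota$, their normalized integrals $A_i$ and $\wt A_i$ lie in $\mathcal{R}$. Viewing these as functions of $X$, consider the identities
\[
\wt A_1A_2=\wt A_2A_1,\qquad
\wt A_1(2X)\,\wt A_1(X/2)\,A_1(X)^2=A_1(2X)\,A_1(X/2)\,\wt A_1(X)^2.
\]
They hold at each $z$ for which $\pi_z$ satisfies (FE). By Propositions \ref{component} and \ref{dense} they hold in $\mathcal{R}$, and hence at every $z$.

Specialize to $\pi$. By Proposition \ref{heredity} we can choose the first pair with $A_1\neq0$. Put $\varepsilon=\wt A_1/A_1\in\C(X)$. The first identity gives $\wt A=\varepsilon A$ for all data, and $\varepsilon\neq0$ by Proposition \ref{heredity} for $\pi^\iota$. The second gives
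\[
\varepsilon(2X)\,\varepsilon(X/2)=\varepsilon(X)^2.
\]
If $\varepsilon$ had a zero or pole in $\C^\times$, take one, $X_0$, of largest modulus. Then $\varepsilon(X/2)$ would be the only factor in this equation with a zero or pole at $2X_0$, which is impossible. So $\varepsilon$ is a monomial.

A general $\pi$ is a quotient of a representation $\pi_0$ induced from supercuspidal ones \cite[\S 9]{Ze}. By uniqueness of the Whittaker functional, $\cW(\pi,\psi)=\cW(\pi_0,\psi)$. The parameter $\phi(\pi_0)$ is $\phi(\pi)$ with its monodromy operator replaced by zero. For any Weil--Deligne representation $\theta$, this operation changes $L(1-s,\theta^\vee)/L(s,\theta)$ only by a factor $cq^{-ls}$, since on each indecomposable summand the product telescopes (cf.\ \cite[\S 4.1]{Ta}). Therefore $\Lambda^*(1-s,\pi^\iota)/\Lambda(s,\pi)$ and the same ratio for $\pi_0$ differ by a monomial, and (FE) passes from $\pi_0$ to $\pi$.
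\end{proof}

\section{The Equality of $L$-factors}
\label{sec:equality}

\subsection{Poles and zeros of normalized integrals}

\begin{proposition}
\label{entire}
For every induced representation, all $A(s,W,\Phi)$ lie in $\C[X^{\pm1}]$.
\end{proposition}

\begin{proof}
Every induced representation belongs to a family $\pi_z$ with all $\Delta_i$ unitary. Suppose that $|z_i|=1$ for all $i$. By Proposition \ref{rational}(ii), $A$ is holomorphic for $\re(s)>0$ and $\wt A$ is holomorphic for $\re(s)<1$. By Theorem \ref{FE}, $A$ is entire, so it is a Laurent polynomial. These $z$ are Zariski dense in $\cD$.

Now let $\xi\in\cV$, and write $X^lA(s,W_\xi,\Phi)=B/D$ with $B\in R[X]$ and $D\in1+XR[X]$. Let $c\in R$ be the leading coefficient of $D$, and divide $B$ by $D$ in $R[c^{-1}][X]$. The remainder vanishes at the above points $z$ with $c(z)\neq0$, so it is zero. Thus the power series $B/D\in R[[X]]$ has only finitely many terms, and so does each of its specializations.
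\end{proof}

A \emph{standard module} is an induced representation $\Delta_1\nu^{s_1}\times\dots\times\Delta_r\nu^{s_r}$ with unitary $\Delta_i$ and real $s_1\geq\dots\geq s_r$.

\begin{proposition}
\label{nonzero}
Let $\Xi$ be a standard module and $s_0\in\C$. There are $W\in\cW(\Xi,\psi)$ and $\Phi$ with $A(s_0,W,\Phi)\neq0$.
\end{proposition}

\begin{proof}
The statement does not depend on $\psi$. We prove it for both values of $a$ at once by induction on $r$, the case $r=0$ being trivial.

Suppose first that $\re(s_0)>-s_1-s_r$. Let $\Xi'=\Delta_2\nu^{s_2}\times\dots\times\Delta_r\nu^{s_r}$. By \eqref{artin},
\[
\frac{\Lambda(s,\Xi)}{\Lambda(s,\Xi')}=\prod_{j=1}^rL(s+s_1+s_j,\theta_{1j})\cdot\big[L(s/2+a+s_1,\phi_1)\big].
\]
The parameters $\theta_{1j}$ and $\phi_1$ are tempered, so their $L$-factors have no poles with positive real part. We have $\re(s_0)+s_1+s_j>0$ and $\re(s_0)/2+a+s_1>(s_1-s_r)/2\geq0$. Hence this quotient is finite and non-zero at $s_0$. Since $\cJ(\Xi')\subset\cJ(\Xi)$ by Proposition \ref{heredity}, the assertion follows from the one for $\Xi'$.

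Otherwise $\re(1-s_0)>s_1+s_r$. The representation $\Xi^\iota$ is a standard module with exponents $-s_r\geq\dots\geq-s_1$. So the case just treated applies to $\Xi^\iota$, the integrals $Z^*$ and the point $1-s_0$. The map $(W,\Phi)\mapsto(\varrho(\tau)\wt W,\hat\Phi)$ is bijective, so some $\wt A(s_0,W,\Phi)$ is non-zero. By Theorem \ref{FE}, so is $A(s_0,W,\Phi)$.
\end{proof}

\subsection{Exterior square, Bump--Friedberg and Asai $L$-factors}

Let $\pi$ be any irreducible admissible representation of $G_m$, and let $\Xi$ be the standard module with Langlands quotient $\pi$. Then $\phi(\pi)=\phi(\Xi)$. By definition, $L(s,\pi,\wedge^2)$ and $L(s,\pi,As)$ generate the fractional ideals of $\C[q^{\pm s}]$ generated by the $Z(s,W,\Phi)$, $W\in\cW(\Xi,\psi)$, in cases (JS) and (As). The factor $L(s,\pi,BF)$ is defined in the same way from the $Z(2s,W,\Phi)$ in case (BF) with $a=1/2$. Each generator is normalized to be $P(q^{-s})^{-1}$ for a polynomial $P$ with $P(0)=1$.

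\begin{theorem}
\label{main}
Let $F$ be a non-archimedean local field of odd characteristic. For every irreducible admissible representation $\pi$ of $GL_m(F)$,
\[
L(s,\pi,\wedge^2)=L(s,\wedge^2\phi(\pi)),\qquad L(s,\pi,BF)=L(s+1/2,\phi(\pi))\,L(2s,\wedge^2\phi(\pi)).
\]
For every quadratic extension $E/F$ and every irreducible admissible representation $\pi$ of $GL_m(E)$,
\[
L(s,\pi,As)=L(s,As\,\phi(\pi)).
\]
\end{theorem}

\begin{proof}
Consider the functions $A(s,W,\Phi)$ in cases (JS) and (As), and $A(2s,W,\Phi)$ in case (BF), for $W\in\cW(\Xi,\psi)$. They are Laurent series in $q^{-s}$. By Proposition \ref{entire} they lie in $\C[q^{\pm s}]$, and by Proposition \ref{nonzero} they have no common zero. So they generate the unit ideal. The fractional ideal of zeta integrals is therefore generated by $\Lambda(s,\Xi)$, respectively $\Lambda(2s,\Xi)$, and this generator is normalized.
\end{proof}

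By \cite{HL11,HL13}, the Artin exterior square and Asai factors are also those of the Langlands--Shahidi method. The comparisons with the latter in \cite{Jo21} thus follow from Theorem \ref{main}.

\end{document}
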